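\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\J}{\mathbf J}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
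\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Birational geometry of singular Hitchin fibers]{Birational geometry of the singular fibers of the parabolic Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60; Secondary 14D20, 14E08.}
\keywords{Higgs bundles, parabolic structure, Hitchin fibration, spectral curve, nilpotent cone, rationality.}

\begin{abstract}
We determine the birational type of the irreducible components of all fibers of the Hitchin map for stable parabolic Higgs bundles, in any rank and over any curve, under the usual coprimality condition. Each component is birational to a product of a projective space with Jacobians and symmetric powers of the normalized components of the spectral curve. That curve may be reducible, non-reduced and arbitrarily singular. In particular, over the projective line every component of the nilpotent cone is rational. The same description holds for one-dimensional sheaves on K3 and abelian surfaces.
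\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$ and let $\Lambda$ be a reduced divisor of parabolic points on it, possibly empty. We consider the moduli space $\mathcal H$ of stable parabolic Higgs bundles $(E,\theta)$ over $(C,\Lambda)$, of rank $r$ and degree $d$, with flags of a given type and with residues nilpotent with respect to the flags. The weights are arbitrary. The Hitchin map $\Hit$ sends $\theta$ to its characteristic polynomial $s$, which defines a spectral curve $X_s$.

Fassarella and Loray \cite{FL} described all the singular fibers of this map in rank two, for $\P^1$ with five parabolic points and the central weight. The nilpotent cone consists of a del Pezzo surface and sixteen other rational surfaces. Any other singular fiber consists of two isomorphic $\P^1$-bundles over an elliptic curve, the normalization of $X_s$. They later treated the twice punctured elliptic curve \cite{FL26}. For rank two without parabolic points, see \cite{GO,Hor}.

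In higher rank the geometry of the components is understood in some cases. If $\Lambda$ is empty and $X_s$ is integral, the generalized Jacobian is dense in the fiber \cite{AIK,BNR}. The moduli space of stable bundles is a component of the nilpotent cone. For coprime $r$ and $d$ it is birational to $\Jac(C)\times\P^N$, by the theorem of King and Schofield \cite{KS}, and parabolic versions are proved in \cite{BY,Ho07}. When $\Lambda$ is empty, all components of the \emph{stack} of nilpotent Higgs sheaves are described in \cite{MS,Boz}: generically they are iterated vector bundle stacks over products of stacks of sheaves on $C$. Since automorphism groups change along such a tower, this controls the birational type of a component only after multiplication by an affine space.

Our goal is to find the birational type of every component of every fiber. Write $X_s=\sum m_jX_j$ with the $X_j$ integral and distinct, and let $\tilde X_j$ be the normalization of $X_j$. Over the generic point of $C$, the Jordan blocks of $\theta$ for an eigenvalue belonging to $X_j$ define a partition $\lambda^j=(\lambda^j_1\ge\lambda^j_2\ge\cdots)$ of $m_j$.

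\begin{thm}\label{thmintro:main}
Let $A$ be an irreducible component of any fiber $\Hit^{-1}(s)\subset\mathcal H$, and let $\lambda^j$ be the Jordan types of its general member. Assume that $d$, the multiplicities $m_j$ and the dimensions of the subspaces in the flags have no common factor. Then $A$ is birational to
\[
\P^N\times\prod_j\prod_{c=1}^{\lambda^j_1}\J_{j,c},\qquad
\J_{j,c}=\begin{cases}\Jac(\tilde X_j)&\text{if $c$ is a part of $\lambda^j$,}\\
\Sym^{\delta_{j,c}}(\tilde X_j)&\text{otherwise,}\end{cases}
\]
where the integers $\delta_{j,c}\ge0$ are given by \eqref{eq:delta}. Without the coprimality assumption, the same conclusion holds for the $\P^{r-1}$-fibration $\P(E_q)\to A$, for any $q\in C$.
\end{thm}

This is proved in Section~\ref{sec:fibers}. The assumption holds for all fibers at once if $r$ and $d$ are coprime, or if one of the flags is complete. It also holds, in any degree, when $X_s$ has a reduced component. Two features of the five punctured sphere thus turn out to be general.

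\begin{cor}\label{corintro}
\begin{enumerate}
\item Let $C=\P^1$ and assume that $r$, $d$ and the dimensions in the flags have no common factor. Then every irreducible component of the nilpotent cone is rational.
\item For any $C$ and any degree, if $X_s$ is reduced then all irreducible components of $\Hit^{-1}(s)$ are birational to one another, namely to $\P^N\times\prod_j\Jac(\tilde X_j)$.
\end{enumerate}
\end{cor}

We deduce these results from Theorem~\ref{thm:surface}, on sheaves supported on an arbitrary complete curve in a surface with trivial canonical bundle. That theorem also covers the fibers of Beauville--Mukai systems. In rank two, Proposition~\ref{prop:ranktwo} extends the biregular description of the components in \cite[Theorem 1.2]{FL} to all integral spectral curves over any $(C,\Lambda)$.

We do not remove the coprimality assumption for $A$ itself. Doing so would prove the rationality of the moduli space of bundles with trivial determinant, which is open as far as we know. Nor do we compute the multiplicities of the components.

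The proof has two parts. First we show that the general member of a component has a simple local form, whatever the singularities of the spectral curve. The dimension bound used there is close to that of Yuan \cite{Yu}, and the analogous local picture for Hilbert schemes of points is due to Luan \cite{Lu}. This leads to a tower extending that of \cite{MS,Boz}. Then we prove that such towers have a birational normal form, obtained without adding variables. The method combines the Euclidean algorithms of \cite{KS,Sc,Ho07} with the idea of reducing a matrix problem one arrow at a time, as in \cite{CB}. The theorems of King--Schofield and of Florence \cite{Fl} are inputs to it.

The paper is organized as follows. Section~\ref{sec:basic} translates parabolic Higgs bundles into sheaves on a surface. Section~\ref{sec:general} describes the general member of a component. Section~\ref{sec:euclid}, which is independent of the previous ones, contains the normal form. In Section~\ref{sec:fibers} we apply it to Hitchin fibers.

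\section{Basic definitions}\label{sec:basic}

\subsection{Moduli spaces}
A \emph{parabolic Higgs bundle} consists of a vector bundle $E$ on $C$, a flag $E_p=E_{p,0}\supsetneq\dots\supsetneq E_{p,\ell_p}=0$ for each $p\in\Lambda$, and a homomorphism $\theta:E\to E\otimes\omega_C(\Lambda)$ whose residue at $p$ maps $E_{p,i}$ into $E_{p,i+1}$. A choice of weights defines stability and the moduli space $\mathcal H$, see \cite{Yo}. We only use that stability is an open condition and that stable objects are \emph{simple}, that is, have only scalar endomorphisms. Fibers and their components carry the reduced structure.

By the \emph{general member} of an irreducible stack we mean its geometric generic point.

\subsection{Sheaves on a surface}
Let $S$ be a smooth quasi-projective surface with trivial canonical bundle. Let $Z_j\subset S$ be finitely many distinct integral projective curves, with normalizations $\tilde Z_j$, and put $Z=\bigcup Z_j$. A coherent sheaf $F$ supported set-theoretically on $Z$ has a cycle $[F]=\sum m_jZ_j$, where $m_j$ is its length at the generic point of $Z_j$. We denote by $\fM(\beta,\chi)$ the reduced stack of such sheaves with $[F]=\beta$ and $\chi(F)=\chi$. It is locally of finite type. The \emph{torsion} of $F$ is its maximal subsheaf of finite length, and $F$ is \emph{pure} if its torsion vanishes.

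We have $\Ext^i(F,G)=\Ext^{2-i}(G,F)^*$ and $\chi(F,G)=-[F]\cdot[G]$. An effective divisor $Y$ supported on $Z$ is Gorenstein, with $\omega_Y=\cO_Y(Y)$ and $\chi(\cO_Y)=-Y^2/2$. If $F$ is a pure $\cO_Y$-module, then
\begin{equation}\label{eq:gor}
\sExt^1_Y(F,\cO_Y)=0,
\end{equation}
and the dual $F^\vee=\sHom(F,\omega_Y)=\sExt^1_S(F,\cO_S)$ satisfies $F^{\vee\vee}=F$.

At the generic point of $Z_j$, with local equation $y$, we can write $F\simeq\bigoplus_a\cO/y^{\lambda^j_a}$ for a partition $\lambda^j$ of $m_j$, which we extend by zeros. The \emph{type} of $F$ is the decreasing sequence of divisors
\[
Y_a=\sum_j\lambda^j_aZ_j,\qquad a\ge1.
\]
A pure sheaf is an $\cO_{Y_1}$-module.

\begin{lemma}\label{lemma:lower}
Every irreducible component of the open substack of simple pure sheaves in $\fM(\beta,\chi)$ has dimension at least $\beta^2/2$.
\end{lemma}

\begin{proof}
Consider the algebraic space of all simple pure one-dimensional sheaves with complete support on $S$. It is smooth of dimension $[F]^2+2$ at $F$, as in \cite{Mu}. Indeed, the relative $\Hom$ and $\Ext^2$ of a local universal family are line bundles compatible with base change. So the relative $\Ext^1$, which is the cotangent sheaf, is locally free, and we are in characteristic zero.

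The Fitting support maps this space to the Hilbert scheme of curves on $S$. The differential at $F$ is induced by a map of sheaves $\sExt^1(F,F)\to\cO_{[F]}([F])$, so it factors through $H^0(G)$, where $G$ is the quotient of $\sExt^1(F,F)=F^\vee\otimes F$ by its torsion. Since $G^\vee=\sEnd F$, duality gives $h^0(G)=h^1(\sEnd F)$. Hence
\[
\dim\Ext^1(F,F)=h^1(\sEnd F)+h^0(\sExt^1(F,F))\ge2h^0(G).
\]
The differential therefore has rank at most half the dimension everywhere. It follows that all components of the fiber over $\beta$ have dimension at least $\beta^2/2+1$. Scalar automorphisms lower the dimension of the stack by one.
\end{proof}

\subsection{Spectral correspondence}
Let $\mathcal C$ be the orbifold curve obtained from $C$ by taking an $\ell_p$-th root of each $p\in\Lambda$. Parabolic Higgs bundles are Higgs bundles on $\mathcal C$, that is, pure one-dimensional sheaves with complete support on $T^*\mathcal C$, see \cite[Section 3]{CDDP}. The coarse space of $T^*\mathcal C$ has one singularity of type $A_{\ell_p-1}$ over each $p$. Its minimal resolution $S$ has trivial canonical bundle and coincides with $T^*C$ over $C\setminus\Lambda$. The only complete curves over $\Lambda$ are the exceptional ones, which are rational.

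The derived McKay correspondence \cite{KV,CT} is an equivalence
\[
\Phi=Rq_{2*}\,q_1^*:D^b(S)\to D^b(T^*\mathcal C),
\]
where $q_1,q_2$ are the projections from the universal cluster. Here $q_1$ is finite and flat, $q_2$ has fibers of dimension at most one, and $\Phi$ is the identity away from the singular points.

\begin{prop}\label{prop:spectral}
Let $A$ be an irreducible component of $\Hit^{-1}(s)$. The stack of Higgs bundles belonging to $A$ is birational to an irreducible component of some $\fM(\beta,\chi)$ on $S$, whose general member is pure and simple. The cycle $\beta$ is the strict transform of $X_s$ plus a combination of exceptional curves, and the partition along the strict transform of $X_j$ is the Jordan type $\lambda^j$.
\end{prop}

\begin{proof}
For a sheaf $F$, the complex $\Phi(F)$ has only two cohomology sheaves $\Phi^0(F)$ and $\Phi^1(F)$, and the second has finite length. Let $\mathcal E=\Phi(K)$ be a pure one-dimensional sheaf. There are exact sequences
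\[
0\to\Phi^1(H^{i-1}K)\to H^i(\Phi K)\to\Phi^0(H^iK)\to0.
\]
Purity of $\mathcal E$ gives $\Phi^1(H^{-1}K)=0$. Thus $\Phi(H^iK)=0$ for all $i\ne0$, and $K$ is a sheaf. It is pure, because $\Phi$ takes sheaves of finite length to sheaves of finite length.

Both $\Phi$ and its inverse are integral functors, so they apply to families. Hence stable Higgs bundles with our numerical invariants form an open substack of the stack of pure sheaves on $S$. Over $C\setminus\Lambda$ the sheaf $K$ is the usual spectral sheaf. So the characteristic polynomial is $s$ exactly when the non-exceptional part of $[K]$ is the strict transform of $X_s$, and the partitions are the Jordan types. It remains to take for $(\beta,\chi)$ the class of the general member of $A$.
\end{proof}

\section{The general member of a component}\label{sec:general}

Let $F$ be a pure sheaf of type $(Y_a)$. We say that $F$ is \emph{standard} at a point $p$ if $F_p\simeq\bigoplus_a\cO_{Y_a,p}$. We will see that the general member of a component is standard at all singular points of $Z$, and that it fails to be standard elsewhere in only one way.

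\subsection{Defects}
Let $p\in Z_j$ be a smooth point of $Z$. Write $\cO=\cO_{S,p}$, with maximal ideal $(x,y)$ and $Z=\{y=0\}$. Let $u=\lambda^j_a$ and $v=\lambda^j_{a+1}$, and suppose $v<c<u$. Put $k=u-c$ and $k'=c-v$. Let $M$ be the submodule of
\[
\big((\cO/y^u)\,e\oplus(\cO/y^v)\,f\big)[x^{-1}]
\]
generated by $e$ and $w=x^{-1}(y^{k'}e+f)$. It has the presentation
\begin{equation}\label{eq:pres}
y^{v+k}w=0,\qquad xy^vw=y^ce,
\end{equation}
since these relations define a pure module of the same generic length $u+v$. We say that $F$ has a \emph{defect of order $c$} at $p$ if, for some choice of $x$,
\[
F_p\simeq M\oplus\bigoplus_{b\ne a,a+1}\cO/y^{\lambda^j_b}.
\]
The \emph{center} of the defect is the curvilinear subscheme defined by $(x,y^{\min(k,k')})$. We call $F$ \emph{good} if it is standard except for finitely many defects.

Let $L_{j,c}(F)$ be the image of $\sHom(F,\cO_{cZ_j})\to\sHom(F,\cO_{Z_j})$. Its rank is the number of parts of $\lambda^j$ which are at least $c$. When $c$ is not a part of $\lambda^j$, we set
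\begin{equation}\label{eq:delta}
\delta_{j,c}=\operatorname{length}\big(L_{j,c}(F)/L_{j,c+1}(F)\big).
\end{equation}
For a component, $\delta_{j,c}$ is computed on the general member.

\begin{lemma}\label{lemma:defect}
If $F$ is good, then $\delta_{j,c}$ is its number of defects of order $c$ on $Z_j$. Two good sheaves of the same type are locally isomorphic if and only if their defects have the same orders and centers.
\end{lemma}

\begin{proof}
Cyclic summands do not contribute to \eqref{eq:delta}. Let $v<i\le u$. By \eqref{eq:pres}, a map $M\to\cO/y^i$ sends $w$ into $(y)$. The image of $e$ modulo $y$ is arbitrary if $i\le c$, and is an arbitrary multiple of $x$ if $i>c$. For $i\le v$ the images of $e$ and $w$ are arbitrary, and for $i>u$ they lie in $(y)$. So a defect of order $c$ contributes one to $\delta_{j,c}$ and nothing to the other $\delta_{j,i}$. In particular $F_p$ determines the order.

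The $a$-th Fitting ideal of $F_p$ is $y^{\lambda^j_{a+1}+\lambda^j_{a+2}+\cdots}(x,y^{\min(k,k')})$, so $F_p$ determines the center. Conversely, row and column operations on the matrix
\[
y^v\begin{pmatrix}y^{k'}&-x\\0&y^k\end{pmatrix}
\]
allow us to multiply $x$ by a unit and to add to it any multiple of $y^k$ or $y^{k'}$.
\end{proof}

Let $n_{j,i}$ be the number of parts of $\lambda^j$ equal to $i\ge1$. At the generic point of $Z_j$, the quotient of $\sEnd F$ by its radical is the product over $i$ of the algebras of $n_{j,i}\times n_{j,i}$ matrices over the function field of $Z_j$. At a defect, we write these matrices in the basis formed by $e$, $f$ and the generators of the cyclic summands.

\begin{lemma}\label{lemma:order}
At a defect, the image of $\End(F_p)$ in this product consists of the tuples of matrices over $\cO/y$ whose reductions modulo $x$ have $e$ and $f$ as eigenvectors, with the same eigenvalue. If $v=0$, the condition on $f$ is omitted.
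\end{lemma}

\begin{proof}
We examine the maps between summands, reading all coordinates modulo $y$. Maps between isomorphic cyclic summands give arbitrary regular entries. Maps between $M$ and $\cO/y^i$, for $i\ne u,v$, lie in the radical.

By the previous proof, a map $M\to\cO/y^u$ sends $e$ to an arbitrary multiple of $x$, and a map $M\to\cO/y^v$ does the same to $f=xw-y^{k'}e$. In the other direction, an element $b_1e+b_2w$ of $M$ has $e$-coordinate $b_1$. It is killed by $y^v$ if and only if $xb_1+y^{k'}b_2\equiv0$ modulo $y^{k+k'}$. Then $b_2\in(x,y)$, so its $f$-coordinate $b_2/x$ is regular. The multiples of $f$ give all regular values.

Finally, the endomorphisms of $M$ are given by
\[
e\mapsto b_1e+b_2w,\qquad w\mapsto y^{k'}b_3e+b_4w,\qquad
x(b_1-b_4-xb_3)+y^{k'}b_2\equiv0\pmod{y^k}.
\]
The diagonal entries at $e$ and $f$ are $b_1$ and $b_4$. They are congruent modulo $x$, and any such pair occurs with $b_2=0$.
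\end{proof}

Fix a type and numbers $\delta_{j,c}$. Let $D$ be the irreducible variety of all possible collections of centers, with $\delta_{j,c}$ unordered centers of order $c$ on $Z_j$, at distinct smooth points of $Z$. Curvilinear subschemes of length $t$ transversal to $Z_j$ form a variety birational to $\tilde Z_j\times\A^{t-1}$. Hence $D$ is birational, over $\prod\Sym^{\delta_{j,c}}(\tilde Z_j)$, to the product of this variety with an affine space.

\subsection{Families of maximal dimension}
A \emph{family} will be an irreducible locally closed substack $\cA\subset\fM(\beta,\chi)$ of finite type. We put $\epsilon(\cA)=\dim\cA-\beta^2/2$.

Pairs of commuting nilpotent $k\times k$ matrices form an irreducible variety of dimension $k^2-1$ \cite{Ba}. So sheaves of length $k$ supported at a given point form an irreducible stack of dimension $-1$, whose general member is the structure sheaf of a curvilinear scheme. Each point of the support moves in at most one dimension. Thus families with $\beta=0$ have dimension at most $0$. In case of equality the general member is
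\begin{equation}\label{eq:torsion}
T=\bigoplus_i\cO_{S,p_i}/(x_i,y_i^{k_i}),
\end{equation}
where the summands are independent general curvilinear schemes of given lengths, transversal to given components of $Z$.

\begin{prop}\label{prop:good}
Every family $\cA$ satisfies $\epsilon(\cA)\le0$. If $\epsilon(\cA)=0$ and the general member is pure, then it is good, and its centers give the generic point of $D$.
\end{prop}

\begin{proof}
We use induction on $\sum m_j$, and shrink families freely.

\emph{Sheaves with torsion.} Assume the statement for pure sheaves of cycle $\gamma$, and let $\cG$ be any family of cycle $\gamma$. Its members are extensions
\[
0\to T\to G\to F'\to0,
\]
where the torsion $T$ and the pure sheaf $F'$ vary in families $\cT$ and $\cA'$. We have $\Ext^2(F',T)=\Hom(T,F')^*=0$ and $\chi(F',T)=0$. So all such extensions form a vector bundle stack of relative dimension $0$ over $\cT\times\cA'$. It follows that
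\[
\epsilon(\cG)\le\dim\cT+\epsilon(\cA')\le0.
\]

Suppose $\epsilon(\cG)=0$. Then the general $G$ is the general extension over the generic point of $\cT\times\cA'$. The sheaf $T$ is as in \eqref{eq:torsion}, and $F'$ is good and is standard along the support of $T$. At a point $p$ of that support, write $T_p=\cO/(x,y^k)$ and $F'_p=\bigoplus_b\cO/y^{v_b}$ with $v=v_1\ge v_2\ge\cdots$. Lift the generators to elements $w_b\in G_p$. For the general extension, $y^vw_1$ generates $T_p$. Subtracting multiples of $y^{v-v_b}w_1$, we can then arrange that $y^{v_b}w_b=0$ for $b\ge2$. Therefore
\begin{equation}\label{eq:G}
G_p\simeq\cO/\big(y^v(x,y^k)\big)\oplus\bigoplus_{b\ge2}\cO/y^{v_b}.
\end{equation}
This also holds when $v=0$.

\emph{Pure sheaves.} Let $\cA$ be a family of pure sheaves of constant type, with $\beta\ne0$, and put $Y=Y_1$. After a twist by an ample line bundle, its members are globally generated and have $H^1=0$. A general section of $F$ then defines an injection $\cO_Y\to F$, as one checks at the generic points of $Y$. So the exact sequences of $\cO_Y$-modules
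\begin{equation}\label{eq:section}
0\to\cO_Y\to F\to G\to0,\qquad F\in\cA,
\end{equation}
form an irreducible stack of dimension $\dim\cA+\chi$. It dominates a family $\cG$ of cycle $\beta-Y$. By duality on $Y$, the fiber over $G$ has dimension at most
\[
\dim\Ext^1_Y(G,\cO_Y)-\dim\Hom(G,\cO_Y)=\chi(G(Y))=\chi+\frac{\beta^2-(\beta-Y)^2}{2}.
\]
Hence $\epsilon(\cA)\le\epsilon(\cG)\le0$.

Assume $\epsilon(\cA)=0$, so that the first step describes the general $G$. Away from the support of $T$, the sequence \eqref{eq:section} splits locally by \eqref{eq:gor}. There $F$ is locally $\cO_Y\oplus F'$, so it is standard except at the defects of $F'$, which are defects of $F$.

Let $p$ be a point of the support of $T$, and let $u$ be the multiplicity of $Y$ at $p$. Since $y^u$ kills \eqref{eq:G}, we have $k'=u-v-k\ge0$. The pure summands of \eqref{eq:G} split off from $F_p$, again by \eqref{eq:gor}. What remains is generated by the section $e$ and by a lift $w$ of the generator of $\cO/(y^v(x,y^k))$, with relations
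\[
y^{v+k}w=b_1e,\qquad xy^vw=b_2e,\qquad b_i\in\cO/y^u.
\]
From $y^uw=0$ we get $b_1\in(y^{v+k})$, so we may change $w$ to make $b_1=0$. Then $y^kb_2=0$, that is, $b_2=y^{u-k}b$. If $b=xb'+yb''$, the nonzero element $y^{v+k-1}(w-y^{k'}b'e)$ is killed by $x$ and $y$, contrary to purity. So $b$ is a unit. Rescaling $e$, we obtain \eqref{eq:pres} with $c=u-k$.

If $k'=0$ this module is $\cO w\oplus\cO(e-xw)\simeq\cO/y^u\oplus\cO/y^v$, and $F$ is standard at $p$. If $k'>0$ we have a defect, whose center is a truncation of the scheme $(x,y^k)$. These schemes are general and independent of $F'$. By induction, the centers of $F$ give the generic point of $D$.
\end{proof}

\section{A Euclidean algorithm for stacks}\label{sec:euclid}

In this section stacks are integral, of finite type over $\C$, with affine diagonal, and are considered up to passing to a dense open substack. Such a stack $\cX$ is generically a gerbe over a variety, its \emph{coarse space}. Vector bundles are taken on the generic gerbe. They form an abelian category of finite length, whose simple objects we call \emph{irreducible}.

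Let $\overline\cX$ be the stack obtained by dividing the automorphism groups by their unipotent radicals. Irreducible bundles on $\cX$ descend to $\overline\cX$, where all bundles are semisimple. Since $\Hom$ commutes with field extensions, two irreducible bundles are isomorphic as soon as they share a constituent as representations of the automorphism group of the general member.

Given a bundle $V$, we call a bundle $W$ \emph{quadratic} in $V$ if all its irreducible subquotients occur in $\End V$. This property is preserved by dominant pull-backs.

\subsection{Blocks}
Let $\Gamma$ be a smooth connected projective curve, with a chosen point $q$. We write $\Bun_{n,d}(\Gamma)$ for the stack of bundles of rank $n$ and degree $d$, and $\Tors_\delta(\Gamma)$ for the stack of sheaves of length $\delta$.

\begin{definition}
A \emph{block of rank $h$} is a stack $[X/\GL_h]$, where $X$ is a $\PGL_h$-variety, together with its tautological bundle $V$ of rank $h$ and a variety $\J$ called its \emph{base}, obtained by the following rules.
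\begin{itemize}
\item[(B1)] The semistable locus of $\Bun_{h,0}(\Gamma)$ is a block, with $V=E_q$ and $\J=\Jac(\Gamma)$. Here $X$ parametrizes semistable bundles framed at $q$. For $\Gamma=\P^1$ this block is $B\GL_h$.
\item[(B2)] If $h$ divides $\delta>0$, the scheme $X$ of length $\delta$ quotients of $\cO_\Gamma^h$ gives a block with $\J=\Sym^\delta(\Gamma)$. It is birational to the Grassmann bundle $\Gr(h,H^0(T))$ over $\Tors_\delta(\Gamma)$. For $h=\delta$ this is $\Tors_\delta(\Gamma)$ itself.
\item[(B3)] The total space of a direct summand of $\End V$ over a block is a block, with the same base.
\item[(B4)] If $X_1$ and $X_2$ give blocks of rank $h$, so does $X_1\times X_2$, with base $\J_1\times\J_2$.
\end{itemize}
A pair $(\cX,V)$ has a \emph{normal form with base $\J$} if $\overline\cX$ is birational to $\A^N\times\prod\cX_i$, where the $(\cX_i,V_i,\J_i)$ are blocks, $\J=\prod\J_i$, and every irreducible subquotient of $V$ is one of the $V_i$.
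\end{definition}

By induction on the rules, a block of rank one has coarse space birational to $\J\times\A^N$.

\begin{lemma}\label{lemma:irred}
On $\A^N\times\prod\cX_i$, the bundles $V_i$ and $\Hom(V_i,V_k)$, $i\ne k$, are irreducible. Every irreducible subquotient of $\End V_i$ is the pull-back of a direct summand of $\End V_i$ on $\cX_i$.
\end{lemma}

\begin{proof}
The variety $X$ of any block is equivariantly dominated by a smooth $\PGL_h$-variety $X'$ with a fixed point. In (B1) and (B2) take $X'=X$. The fixed point is the trivial bundle, respectively the quotient $\cO_\Delta^h$ for a divisor $\Delta$ of degree $\delta/h$. In (B3) multiply $X'$ by the space of $h\times h$ matrices, and in (B4) take the product.

We use the following result of Koll\'ar and Szab\'o \cite[Appendix]{RY}: if a finite abelian group fixes a smooth point of a variety, it has a fixed point on every complete variety to which that variety maps rationally and equivariantly. The group $\PGL_h$ contains a subgroup $(\mathbb Z/h)^2$ which preserves no proper nonzero subspace of $\C^h$. A proper nonzero subbundle of $\Hom(V_i,V_k)$ would give an equivariant rational map from $\A^N\times\prod X'_l$ to a Grassmannian of $\Hom(\C^{h_i},\C^{h_k})$. But $(\mathbb Z/h_i)^2\times(\mathbb Z/h_k)^2$ has no fixed point there. The same argument applies to $V_i$.

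The general automorphism group of $\cX_i$ acts faithfully on the irreducible bundle $V_i$, so it is reductive. Thus $\End V_i$ is a sum of irreducible bundles on $\cX_i$. These remain irreducible on the product, as one sees by restricting a subbundle to a sufficiently general closed point of the other factors.
\end{proof}

The next lemma collects the two known reductions on which the algorithm rests.

\begin{lemma}\label{lemma:inputs}
\begin{enumerate}
\item The pair $(\Bun_{n,d}(\Gamma),E_q)$ has a normal form with base $\Jac(\Gamma)$. If $n$ does not divide $d$, its blocks have ranks less than $n$.
\item For $0<k<\delta$, the stack $\Gr(k,H^0(T))$ over $\Tors_\delta(\Gamma)$, with the bundle $H^0(T)$, has a normal form with base $\Sym^\delta(\Gamma)$ and a single block, of rank $\gcd(k,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In genus $0$ the general bundle is $\cO(a)^i\oplus\cO(a+1)^{n-i}$, and we obtain $B\GL_i\times B\GL_{n-i}$, omitting a factor of rank zero. Otherwise let $h=\gcd(n,d)$. In genus $1$, a Fourier--Mukai functor identifies the semistable loci of $\Bun_{n,d}$ and $\Bun_{h,0}$ \cite{At,HP}. The general automorphism group is $\Gm^h$, and on both sides it acts on the fiber at $q$ through its $h$ coordinate characters. In genus at least $2$, the theorem of King and Schofield states that $\Bun_{n,d}$ is birational to $\A^N\times\Bun_{h,0}$ as a $\Gm$-gerbe \cite{KS,Ho10}. Both fibers at $q$ have weight one. In each case the irreducible subquotients of $E_q$ are therefore tautological.

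(2) The generic gerbe of $\Tors_\delta(\Gamma)$ is the classifying stack of $L^\times$, for an \'etale algebra $L$ of degree $\delta$ over the function field of $\Sym^\delta(\Gamma)$. Florence's theorem \cite{Fl} states that $\Gr(k,L)$ is $L^\times$-equivariantly birational to the product of $\Gr(\gcd(k,\delta),L)$ with a projective space carrying the trivial action. This gives a block (B2). Its general automorphism group is $\Gm$, which acts on $H^0(T)$ with weight one.
\end{proof}

\subsection{Normal forms}
A gerbe with unipotent band does not change $\overline\cX$, so it preserves normal forms. The main result of this section is that affine bundles of the following kind do so as well.

\begin{prop}\label{prop:normal}
Suppose that $(\cX,V)$ has a normal form with base $\J$, and let $\cT\to\cX$ be a torsor under a bundle $W$ which is quadratic in $V$. Then $(\cT,V)$ has a normal form with base $\J$.
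\end{prop}

\begin{proof}
The \emph{size} of a normal form with ranks at most $h$ is $(N_h,\dots,N_1)$, where $N_i$ is the number of blocks of rank $i$. Sizes are well ordered lexicographically. We prove two statements together, by induction on $h$.
\begin{itemize}
\item[$(G_h)$] If $(\cX,V)$ is a block of rank $h$ and $0<k<h$, then $(\Gr(k,V),V)$ has a normal form with the same base and with ranks less than $h$.
\item[$(T_h)$] The proposition holds for normal forms with ranks at most $h$, and the size does not increase.
\end{itemize}
The statement $(G_1)$ is empty.

\emph{$(T_{h-1})$ implies $(G_h)$.} We first make an observation. Suppose that $(\mathcal Y,V')$ has a normal form with ranks less than $h$. Let $V''$ be a subquotient of $V'$, and let $l<h$ be at most its rank. Then $\Gr(l,V'')$ is open in the bundle $\Hom(V_0,V'')$ over $B\GL_l\times\mathcal Y$, where $V_0$ is tautological. By $(T_{h-1})$, the pair $(\Gr(l,V''),V')$ has a normal form with the same base and with ranks less than $h$. We now follow the construction of the block.

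In case (B1), perform the elementary transformation $E'=\ker(E\to E_q/K)$ along the $k$-dimensional subspace $K$. It identifies $\Gr(k,E_q)$ over $\Bun_{h,0}$ with $\Gr(h-k,E'_q)$ over $\Bun_{h,k-h}$. The bundles $E_q$ and $E'_q$ have the same irreducible subquotients. We conclude by Lemma~\ref{lemma:inputs}(1) and the observation.

In case (B2), $\Gr(k,V)$ parametrizes flags $K\subset V\subset H^0(T)$. So it is $\Gr(h-k,H^0(T)/K)$ over $\Gr(k,H^0(T))$. We conclude by Lemma~\ref{lemma:inputs}(2) and the observation, since $\gcd(k,\delta)\le k<h$.

In case (B3), $\Gr(k,V)$ is the total space of a quadratic bundle over the Grassmann bundle of the previous block. In case (B4), it is open in the bundle of maps $V_1\to V_2$ sending $K_1$ into $K_2$, over $\Gr(k,V_1)\times\Gr(k,V_2)$. This bundle is quadratic in $V_1\oplus V_2$. In both cases $(T_{h-1})$ applies.

\emph{$(G_1),\dots,(G_h)$ imply $(T_h)$.} We may replace $V$ by $\bigoplus V_i$. We use induction on the size, and for a given size on the rank of $W$. If $W'\subset W$ is a proper nonzero subbundle, then $\cT\to\cT/W'\to\cX$ is a composition of torsors under quadratic bundles of smaller rank. So we may assume that $W$ is irreducible.

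Let $G$ be the general automorphism group of $\cX$ and $U$ its unipotent radical. Then $U$ acts trivially on $W$, so it acts on the fiber of $\cT$ by translations. The image of the resulting homomorphism $U\to W$ is a subbundle, hence is $W$ or $0$.

If it is $W$, then $U$ is transitive on the fiber. The stabilizer of a point maps onto $G/U$ with unipotent kernel. Hence $\overline\cT=\overline\cX$ and we are done.

If it is $0$, the torsor descends to $\overline\cX$. There it is trivial, because $G/U$ is reductive. So $\cT$ is a unipotent gerbe over the total space of $W$ on $\A^N\times\prod\cX_i$, and it suffices to treat that total space. By Lemma~\ref{lemma:irred} there are three possibilities.
\begin{itemize}
\item $W$ is a summand of $\End V_i$ defined on $\cX_i$. Rule (B3) gives a normal form of the same size.
\item $W=\Hom(V_i,V_k)$, with $i\ne k$ and $h_i=h_k$. The open subset of isomorphisms merges the two blocks by rule (B4), and the size decreases.
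\item $W=\Hom(V_i,V_k)$ with $h_i\ne h_k$. If $h_i<h_k$, the general map is injective. Recording its image $K$, we identify the total space birationally with $\Hom(V_i,K)$ over the product in which $\cX_k$ is replaced by $\Gr(h_i,V_k)$. By $(G_{h_k})$ this product has a normal form of smaller size, and the induction hypothesis applies. If $h_i>h_k$, we record the kernel $K$ and use $\Hom(V_i/K,V_k)$ over $\Gr(h_i-h_k,V_i)$ in the same way.
\end{itemize}
None of these operations changes the base.
\end{proof}

\begin{cor}\label{cor:coarse}
Suppose that $(\cX,V)$ has a normal form with base $\J$, and that the general automorphism group is $\Gm$, acting with weight one on $V\ne0$.
\begin{enumerate}
\item If the ranks of the bundles of weight one on $\cX$ have no common factor, the coarse space of $\cX$ is birational to $\J\times\P^N$ for some $N$.
\item For any nonzero bundle $W$ of weight one, the coarse space of $\P(W)$ is birational to $\J\times\P^N$ for some $N$.
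\end{enumerate}
\end{cor}

\begin{proof}
Each block contributes its own scalars to the automorphism group, so there is exactly one block $(\cX_1,V_1)$. Every bundle of weight one is a sum of copies of the irreducible bundle $V_1$. In case (1) the block therefore has rank one, which proves the claim.

For (2), the stack $\P(W)$ is open in $\Hom(V_0,W)$ over $B\Gm\times\cX$. It has a normal form with base $\J$ by Proposition~\ref{prop:normal}. It also carries the line bundle $V_0$ of weight one, so (1) applies.
\end{proof}

\section{Singular Hitchin fibers}\label{sec:fibers}

\subsection{Components as towers}
We return to the surface $S$, with $\beta\ne0$, and take for $Z$ the support of $\beta$. Let $\cA$ be an irreducible component of $\fM(\beta,\chi)$, of dimension $\beta^2/2$, whose general member is pure. With the invariants of that member, put
\[
\J(\cA)=\prod_{n_{j,c}>0}\Jac(\tilde Z_j)\times\prod_{\delta_{j,c}>0}\Sym^{\delta_{j,c}}(\tilde Z_j),
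\]
where both products run over pairs $(j,c)$.

\begin{prop}\label{prop:tower}
There is a nonzero bundle $V$ on a dense open substack of $\cA$, of weight one for the scalars, such that $(\cA,V)$ has a normal form with base $\J(\cA)$.
\end{prop}

\begin{proof}
\emph{Step 1: passing to modules over an algebra.} We work over the function field of $D$. Over that field there is a good sheaf $F_0$ of the given type whose centers are the universal ones. To construct it, start from $\bigoplus\cO_{Y_a}$ and adjoin the element $w$ of Section~\ref{sec:general} to the stalk at each closed point supporting a center.

Let $\cR=\sEnd F_0$, and let $\Bun_\cR$ be the stack of locally free right $\cR$-modules of rank one. The functor $P\mapsto P\otimes_\cR F_0$ identifies such modules with sheaves locally isomorphic to $F_0$. By Lemma~\ref{lemma:defect}, such a sheaf determines the point of $D$. So the map from $\Bun_\cR$ to the stack of sheaves is injective on geometric points and bijective on automorphism groups. By Proposition~\ref{prop:good} and Lemma~\ref{lemma:defect}, its image contains the general member of $\cA$.

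The next two steps show that $\Bun_\cR$ is smooth. Since $\cA$ is an irreducible component, it is dominated by a connected component of $\Bun_\cR$. As we are in characteristic zero, this map is birational. It is therefore enough to find a normal form for each connected component of $\Bun_\cR$.

\emph{Step 2: the semisimple quotient.} Let $\fN\subset\cR$ be the ideal of sections which lie in the radical at the generic points of $Z$. It is nilpotent, because $\cR$ is pure. The quotient $\cR_0=\cR/\fN$ is a subalgebra of
\[
\cR_1=\prod_{j,c}\nu_{j*}\operatorname{Mat}_{n_{j,c}}(\cO_{\tilde Z_j}),
\]
where $\nu_j:\tilde Z_j\to Z_j$ is the normalization. The two algebras agree except at the defects, where $\cR_0$ is given by Lemma~\ref{lemma:order}, and at the singular points of $Z$.

Near the singular points, choose a two-sided ideal $\mathfrak c$ of $\cR_1$ contained in $\cR_0$, with quotient supported at those points. We can do this over $\C$, since $F_0$ is standard there. Let $R$ be the finite-dimensional $\C$-algebra $\cR_0/\mathfrak c$. A locally free $\cR_0$-module of rank one is then equivalent to the following data:
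\begin{enumerate}
\item vector bundles $E_{j,c}$ of rank $n_{j,c}$ on $\tilde Z_j$, that is, a locally free $\cR_1$-module $P_1$ of rank one;
\item for each divisor $\Delta\subset\tilde Z_j$ formed by the defects of a given order $c$, with $v<c<u$ as before, a line bundle $T_{j,c}$ on $\Delta$ and nowhere vanishing maps $T_{j,c}\to E_{j,u}|_\Delta$ and $T_{j,c}\to E_{j,v}|_\Delta$, the second being omitted if $v=0$;
\item a free $R$-module $P_R$ of rank one and an isomorphism $P_R\otimes_R\cR_1/\mathfrak c\simeq P_1/P_1\mathfrak c$.
\end{enumerate}
Indeed, all such data are locally isomorphic to the trivial ones, whose sheaf of automorphisms is $\cR_0^\times$.

Fix the degrees $d_{j,c}$ of the $E_{j,c}$. Let the centers vary again, and regard $T_{j,c}$ as a torsion sheaf on $\tilde Z_j$. By the description of $D$, the corresponding component of $\Bun_{\cR_0}$ is birational to a vector bundle over
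\[
\mathcal Y=\A^N\times\prod\Bun_{n_{j,c},d_{j,c}}(\tilde Z_j)\times\prod\Tors_{\delta_{j,c}}(\tilde Z_j)\times BR^\times.
\]
Its fiber is the space of all maps as in (2) and (3), without the open conditions. Put
\[
V=\bigoplus(E_{j,c})_{q_j}\oplus\bigoplus H^0(T_{j,c})\oplus P_R,
\]
for chosen points $q_j\in\tilde Z_j$. The quotient of $R$ by its radical is a product of matrix algebras, so $\overline{BR^\times}$ is a product of blocks $B\GL_h$. By Lemma~\ref{lemma:inputs}(1) and rule (B2), $(\mathcal Y,V)$ has a normal form with base $\J(\cA)$.

We need a criterion for quadratic bundles. Suppose that the general automorphism group is the unit group of a finite-dimensional algebra $Q$, acting on $V$ with nilpotent kernel. Then every simple $Q$-module is a subquotient of $V$, so every simple $Q$-bimodule is a subquotient of $\End V$. Hence any bundle whose fiber is a $Q$-bimodule, with the conjugation action, is quadratic in $V$.

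On $\mathcal Y$ we take for $Q$ the product of the endomorphism algebras of the $E_{j,c}$, the $T_{j,c}$ and $P_R$. The kernel is nilpotent, because an endomorphism of a bundle on a complete connected curve which vanishes at a point is nilpotent. The space of maps in (2) and (3) is a $Q$-bimodule. Proposition~\ref{prop:normal} thus gives a normal form with base $\J(\cA)$ for each component of $\Bun_{\cR_0}$.

\emph{Step 3: the nilpotent ideal.} Consider the map
\[
\Bun_{\cR/\fN^{i+1}}\to\Bun_{\cR/\fN^i},\qquad i\ge1.
\]
Take a point of the target, with reduction $P$ over $\cR_0$, and put
\[
\mathcal M=P\otimes_{\cR_0}(\fN^i/\fN^{i+1})\otimes_{\cR_0}P^*.
\]
The obstruction to lifting lies in $H^2(\mathcal M)=0$. Isomorphism classes of lifts form a torsor under $H^1(\mathcal M)$, and the automorphism group of a lift is $H^0(\mathcal M)$. So the map is smooth and surjective with connected fibers. Over a dense open substack, it is a unipotent gerbe over a torsor under the bundle with fiber $H^1(\mathcal M)$.

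This fiber is a bimodule over $\End(P)$. That algebra is contained in $Q$, so it acts on $V$ with nilpotent kernel. The bundle is therefore the pull-back of a quadratic bundle on $\Bun_{\cR_0}$. Applying Proposition~\ref{prop:normal} for each $i$, we reach $\Bun_\cR$ after finitely many steps.
\end{proof}

\begin{thm}\label{thm:surface}
Let $S$ be a smooth quasi-projective surface with trivial canonical bundle. Let $\cA$ be an irreducible component of $\fM(\beta,\chi)$, $\beta=\sum m_jZ_j$, whose general member is pure and simple, and let $A$ be its coarse space.
\begin{enumerate}
\item If the ranks of the bundles of weight one on dense open substacks of $\cA$ have no common factor, then $A$ is birational to $\J(\cA)\times\P^N$. This applies in particular if $\chi$ and the $m_j$ have no common factor.
\item In all cases, the projectivization of any nonzero bundle of weight one is birational to $\J(\cA)\times\P^N$ for some $N$.
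\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:lower} and Proposition~\ref{prop:good}, $\cA$ has dimension $\beta^2/2$. So Proposition~\ref{prop:tower} and Corollary~\ref{cor:coarse} apply. For the last assertion of (1), the bundles $(E_{j,c})_{q_j}$ have weight one and rank $n_{j,c}$, and $m_j=\sum_cc\,n_{j,c}$. Moreover, $H^0(F(H))$ has weight one and rank $\chi+H\cdot\beta$ for a sufficiently ample divisor $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:main} and Corollary~\ref{corintro}]
Proposition~\ref{prop:spectral} places us in the situation of Theorem~\ref{thm:surface}. The exceptional curves are rational, so they contribute only projective spaces to $\J(\cA)$. The other curves contribute the factors $\J_{j,c}$.

Let $h$ divide the ranks of all bundles of weight one. As above, it divides the $m_j$, and hence $r$. It also divides the ranks of the $E_{p,i}$, and the rank $d+r(k+1-g)$ of $H^0(E(kq))$ for large $k$. Under the assumption of the theorem, $h=1$ and part (1) applies. In general we apply part (2) to $E_q$.

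For the nilpotent cone over $\P^1$ we have $X_s=r\P^1$, and every $\J_{j,c}$ is a projective space. If $X_s$ is reduced, then $m_j=1$ and $\lambda^j=(1)$ for all $j$, so the assumption holds and the product is $\prod\Jac(\tilde X_j)$. Finally, $N$ is the same for all components, since each has dimension $\beta^2/2+1=\frac12\dim\mathcal H$.
\end{proof}

\subsection{Rank two}
In rank two, the argument with holomorphic and apparent Higgs fields of \cite[Section 5]{FL} gives a biregular form of Corollary~\ref{corintro}(2) for integral spectral curves. Suppose that $r=2$, with a line $l_p\subset E_p$ for each $p\in\Lambda$. The trace of $\theta$ is a holomorphic form, so we may assume that it is zero.

Let $X_s$ be integral, and let $\Lambda'\subset\Lambda$ be the set of parabolic points over which it is singular. Then $\det\theta$ is also a section of $\omega_C(\Lambda-\Lambda')^{\otimes2}$. As such it defines a partial normalization $X'_s$ of $X_s$.

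\begin{prop}\label{prop:ranktwo}
The irreducible components $\mathbf F_I$ of $\Hit^{-1}(s)$ are indexed by the subsets $I\subset\Lambda'$, and they are all isomorphic. The component $\mathbf F_\emptyset$ is the fiber product of the $\P^1$-bundles $\P(E_p)$, $p\in\Lambda'$, over the compactified Jacobian of $X'_s$. It meets $\mathbf F_I$ in the locus where $l_p$ is an eigenline of $\theta(p)$ for all $p\in I$.
\end{prop}

\begin{proof}
Every Higgs bundle with spectral curve $X_s$ is stable, having no invariant line subbundle. Near $p\in\Lambda$, in a frame whose first vector spans $l_p$, write
\[
\theta=\begin{pmatrix}ax&b\\cx&-ax\end{pmatrix}\frac{dx}{x}.
\]
Then $p\in\Lambda'$ if and only if $b(p)c(p)=0$. Let $\mathbf F_I$ be the closed subset where $c$ vanishes at the points of $I$ and $b$ at those of $\Lambda'\setminus I$. These subsets cover the fiber. An elementary transformation along $l_p$ exchanges $b$ and $c$. So performing one at each point of $I$ identifies $\mathbf F_I$ with the variety $\mathbf F_\emptyset$ for the degree $d-|I|$.

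On $\mathbf F_\emptyset$ the field $\theta$ has poles only on $\Lambda\setminus\Lambda'$. By \cite{BNR}, the pairs $(E,\theta)$ form the compactified Jacobian of $X'_s$, which is irreducible \cite{AIK}. The line $l_p$ is arbitrary for $p\in\Lambda'$, and is the kernel of the nonzero residue otherwise. This gives the stated description. It does not depend on the degree, as we see by twisting the spectral sheaf by a smooth point of $X'_s$ not lying over $\Lambda$.

When $b(p)=0$, the condition $c(p)=0$ says that $l_p$ is an eigenline of $\theta(p)$. This describes $\mathbf F_\emptyset\cap\mathbf F_I$. For $I\ne\emptyset$ it is a proper subset of $\mathbf F_\emptyset$, because $\theta(p)$ is not scalar when the spectral sheaf is invertible. Applying elementary transformations, we conclude that the $\mathbf F_I$ are distinct.
\end{proof}

For five points on $\P^1$ and a nodal spectral curve, $\Lambda'$ is one point and $X'_s$ is elliptic. We recover the two ruled surfaces of \cite[Theorem 1.2]{FL}, meeting along the two sections of eigenlines.

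\begin{thebibliography}{99}

\bibitem{AIK} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff (1977) 1--12.

\bibitem{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957) 414--452.

\bibitem{Ba} V. Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups \textbf{6} (2001) 3--8.

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. reine angew. Math. \textbf{398} (1989) 169--179.

\bibitem{BY} H. Boden and K. Yokogawa, \emph{Rationality of moduli spaces of parabolic bundles}, J. London Math. Soc. \textbf{59} (1999) 461--478.

\bibitem{Boz} T. Bozec, \emph{Irreducible components of the global nilpotent cone}, with an appendix by A. Mellit, arXiv:1712.07362.

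\bibitem{CT} J.-C. Chen and H.-H. Tseng, \emph{A note on derived McKay correspondence}, Math. Res. Lett. \textbf{15} (2008) 435--445.

\bibitem{CDDP} W.-y. Chuang, D.-E. Diaconescu, R. Donagi and T. Pantev, \emph{Parabolic refined invariants and Macdonald polynomials}, Comm. Math. Phys. \textbf{335} (2015), arXiv:1311.3624.

\bibitem{CB} W. Crawley-Boevey, \emph{On tame algebras and bocses}, Proc. London Math. Soc. \textbf{56} (1988) 451--483.

\bibitem{FL} T. Fassarella and F. Loray, \emph{Moduli of Higgs bundles over the five punctured sphere}, arXiv:2303.12602.

\bibitem{FL26} T. Fassarella and F. Loray, \emph{Moduli of Higgs bundles over the two punctured elliptic curve}, arXiv:2602.15179.

\bibitem{Fl} M. Florence, \emph{G\'eom\'etrie birationnelle \'equivariante des grassmanniennes}, J. reine angew. Math. \textbf{674} (2013) 81--98.

\bibitem{GO} P. B. Gothen and A. G. Oliveira, \emph{The singular fiber of the Hitchin map}, Int. Math. Res. Not. (2013) 1079--1121.

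\bibitem{HP} G. Hein and D. Ploog, \emph{Fourier--Mukai transforms and stable bundles on elliptic curves}, Beitr\"age Algebra Geom. \textbf{46} (2005) 423--434.

\bibitem{Ho07} N. Hoffmann, \emph{Rationality and Poincar\'e families for vector bundles with extra structure on a curve}, Int. Math. Res. Not. (2007).

\bibitem{Ho10} N. Hoffmann, \emph{Moduli stacks of vector bundles on curves and the King--Schofield rationality proof}, Cohomological and geometric approaches to rationality problems, Progr. Math. \textbf{282} (2010) 133--148.

\bibitem{Hor} J. Horn, \emph{Semi-abelian spectral data for singular fibres of the $\mathrm{SL}(2,\C)$-Hitchin system}, arXiv:2003.07806.

\bibitem{KV} M. Kapranov and E. Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000) 565--576.

\bibitem{KS} A. King and A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. \textbf{10} (1999) 519--535.

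\bibitem{Lu} Y. Luan, \emph{Irreducible components of Hilbert scheme of points on non-reduced curves}, arXiv:2210.01170.

\bibitem{MS} S. Mozgovoy and O. Schiffmann, \emph{Counting Higgs bundles}, arXiv:1411.2101.

\bibitem{Mu} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984) 101--116.

\bibitem{RY} Z. Reichstein and B. Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J. Koll\'ar and E. Szab\'o, Canad. J. Math. \textbf{52} (2000) 1018--1056.

\bibitem{Sc} A. Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. \textbf{12} (2001) 407--432.

\bibitem{Yo} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993) 451--504.

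\bibitem{Yu} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, arXiv:2111.10071.

\end{thebibliography}
\end{document}
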